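\documentclass[a4paper,UKenglish]{lipics-v2019}
\usepackage{amsmath,amssymb}
\nolinenumbers

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\bin}{\mathrm{bin}}
\newcommand{\sh}{\mathrm{sh}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\Div}{\mathsf{Div}}
\newcommand{\Load}{\mathsf{Load}}
\newcommand{\Chk}{\mathsf{Check}}
\newcommand{\edge}[2]{[\,#1 \mid #2\,]}

\title{On Sums of Clocks in Timed Automata}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}

\begin{document}

\maketitle

\begin{abstract}
We determine which sums of two clocks can be allowed in the guards of a timed automaton without losing decidability, over bounded and over unbounded time.
We show that time-bounded reachability is undecidable with three clocks, the two additive guards $x+z=1$ and $y+z=1$, and time bound~$4$.
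If only one pair of clocks is added, time-bounded reachability is decidable for any number of clocks.
Over unbounded time, three clocks and the single additive guard $x+y=1$ already give undecidability, as do guards on any one linear form $ax+by$ that is not a multiple of a clock or of a difference.
Both lower bounds strengthen the recent theorem that reachability is undecidable for three clocks with additive guards.
\end{abstract}

\section{Introduction} \label{sec-intro}

\subparagraph*{Timed automata.}

A \emph{timed automaton} is a finite automaton with real-valued clocks, all of which advance at rate~$1$.
An edge may test clocks and reset some of them to zero.
Timed automata are a standard model of real-time systems, largely because their reachability problem is decidable~\cite{AD94}.

Decidability depends on the form of the tests.
Classically, a guard compares a clock, or the difference of two clocks, with a constant.
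Alur and Dill~\cite{AD94} already observed that addition of clocks leads to undecidability.
B\'erard and Dufourd~\cite{BD00} studied the simplest such guards, the \emph{additive} constraints $x+y \bowtie c$.
They proved that reachability is decidable with two clocks and undecidable with four.
The case of three clocks was settled only very recently: it is undecidable, by a reduction from the Post correspondence problem~\cite{Three26}.

These results fix the threshold for the number of clocks.
They leave two other natural routes to decidability: bounding the time horizon, and restricting which clocks may be added.
To our knowledge, the effect of neither restriction was known.
We determine both.

\subparagraph*{Bounded time.}

\emph{Time-bounded verification}~\cite{ORW09,OW10} considers only runs whose duration is at most a given number.
Such runs may still take arbitrarily many edges.
Even so, a time bound makes language inclusion of timed automata decidable~\cite{ORW09}.
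Brihaye et al.~\cite{BDGORW11} showed that it also makes reachability decidable for rectangular hybrid automata with nonnegative rates, a class that includes stopwatch automata.
They proved undecidability when negative rates or diagonal guards are admitted.
Those lower bounds use variables with different rates, so they do not apply to clocks.

In this paper, \textbf{we prove that time-bounded reachability with additive guards is undecidable, already for three clocks, and that it is decidable exactly when at most one pair of clocks may be added.}
The lower bound does not simulate a machine step by step.
It checks one equation $N_1N_2=N_3$ between three integers, and reads all binary digits of each integer within one time unit.
The upper bound measures time on a logarithmic scale, on which a single sum becomes a classical guard.

\subparagraph*{A single sum.}

Without a time bound, one pair is already too many.
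\textbf{We prove that reachability is undecidable for three clocks even if $x+y=1$ is the only additive guard.}
The third clock does nothing but tick at integer times.
In other words, for the two-clock automata of B\'erard and Dufourd one can decide whether an accepting run exists, but not whether one of integer duration exists.

The resulting classification is as follows, with the new entries in bold.
\begin{center}
\begin{tabular}{l|l|l}
pairs that may be added & reachability & time-bounded reachability \\ \hline
none & decidable & decidable \\
one, no further clocks & decidable & \textbf{decidable} \\
one, with further clocks & \textbf{undecidable} & \textbf{decidable} \\
two or more & undecidable & \textbf{undecidable}
\end{tabular}
\end{center}
The bottom-left entry was known when all pairs may be added~\cite{BD00,Three26}; in general it follows from the entry above it.

\subparagraph*{Organization of the paper.}
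Section~\ref{sec-prelims} contains the definitions and the results from the literature that we need.
Our contributions are as follows:
\begin{enumerate}
\item Section~\ref{sec-bounded} deals with time-bounded reachability.
\begin{enumerate}
\item In Section~\ref{sec-two-pairs} we prove undecidability for three clocks and two pairs.
\item In Section~\ref{sec-one-pair} we prove decidability for one pair and any number of clocks.
\end{enumerate}
\item Section~\ref{sec-unbounded} deals with reachability over unbounded time.
\begin{enumerate}
\item In Section~\ref{sec-single} we prove undecidability for the guard $x+y=1$.
\item In Section~\ref{sec-linear} we extend this to every fixed form $ax+by$ with $ab(a+b) \ne 0$.
\end{enumerate}
\end{enumerate}
Section~\ref{sec-conclusion} lists open problems.
Two routine proofs are given in the appendix.

\section{Preliminaries} \label{sec-prelims}

Let $X$ be a finite set of \emph{clocks}.
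A \emph{valuation} is a map $\nu\colon X \to \R_{\ge 0}$.
A \emph{classical atom} has the form $u \bowtie c$ or $u-v \bowtie c$, and an \emph{additive atom} has the form $u+v \bowtie c$.
Here $u,v$ are distinct clocks, $c \in \Z$, and ${\bowtie} \in \{<,\le,=,\ge,>\}$.
A \emph{guard} is a conjunction of atoms.

A \emph{timed automaton} has finitely many locations, among them an initial and a different final location, and finitely many edges between locations.
Each edge has a label $\edge{g}{R}$, where $g$ is a guard and $R \subseteq X$.
A \emph{configuration} $(\ell,\nu)$ consists of a location and a valuation.
A \emph{step} either adds a delay $\delta \ge 0$ to all clocks, or follows an edge whose guard holds and sets the clocks in~$R$ to zero.
A \emph{run} is a finite sequence of steps, and its \emph{duration} is the sum of its delays.
It is \emph{accepting} if it starts in the initial location with all clocks zero and ends with an edge into the final location.
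We consider three problems:
\begin{itemize}
\item \textbf{Reachability:} Given a timed automaton, does it have an accepting run?
\item \textbf{Time-bounded reachability:} Given also $T \in \N$, does it have an accepting run of duration at most~$T$?
\item \textbf{Integer-duration reachability:} Does it have an accepting run whose duration is a positive integer?
\end{itemize}
Let $G$ be a simple undirected graph on~$X$.
A \emph{$G$-automaton} is a timed automaton with clocks~$X$ in which $u+v \bowtie c$ occurs only if $\{u,v\}$ is an edge of~$G$.
To avoid confusion we call the edges of~$G$ \emph{pairs}.

We build automata from \emph{gadgets}, which are automata with one entry and one exit location.
Let $L$ be a regular language of nonempty words, and let a gadget be assigned to each letter.
Take a nondeterministic finite automaton for~$L$ with one initial state, which has no incoming transitions, and one final state, which has no outgoing ones.
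Replacing each transition by a copy of the gadget of its letter yields a gadget that we say \emph{reads a word of~$L$}.

Our lower bounds start from a problem of Endrullis, Shallit and Smith.
Let $\Gamma$ be an alphabet with $0 \notin \Gamma$.
For $h \in \Gamma^*$ and $n \in \N$, let $\sh(h,n)$ be the word over $(\Gamma \cup \{0\})^2$ whose first components spell $h0^n$ and whose second components spell $0^nh$.

\begin{theorem}[{\cite[Theorem~2]{ESS17}}] \label{thm-shift}
It is undecidable, given $\Gamma$ and a regular language $K$ over $(\Gamma\cup\{0\})^2$, whether $\sh(h,n) \in K$ for some $h \in \Gamma^*$ and $n \in \N$.
\end{theorem}

The words $\sh(h,n)$ with $n=0$ or with $h$ empty form a regular language.
So the problem stays undecidable if we ask for $h \in \Gamma^+$ and $n \ge 1$.
We may then assume that every word of~$K$ begins with a letter in $\Gamma\times\{0\}$ and ends with a letter in $\{0\}\times\Gamma$.
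We call this version the \emph{shift problem}.

For an integer $N \ge 1$, let $\bin(N)$ be its binary expansion, least significant digit first and ending in~$1$.
A set $S$ of positive integers is \emph{regular} if $\bin(S)$ is a regular language, and it is given by a finite automaton for that language.
The shift problem has the following arithmetic form, which we call the \emph{product problem}.

\begin{proposition} \label{prop-product}
It is undecidable, given regular sets $S_1,S_2,S_3$ of odd integers that are at least~$3$, whether there are $N_i \in S_i$ with $N_1N_2=N_3$.
\end{proposition}
\begin{proof}
Multiplying by $1+2^m$ adds a shifted copy of a number to itself.
The encoding is given in Appendix~\ref{app-product}.
\end{proof}

For the upper bound we need two further results.
The first is due to Comon and Jurski~\cite{CJ99}.

\begin{theorem}[{\cite{CJ99}, \cite[Theorem~1]{FQSW20}}] \label{thm-CJ}
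Given a timed automaton with atoms $u \bowtie c$ only, and locations $\ell,\ell'$, one can compute a first-order formula $\varphi(\nu,\nu',\delta)$ over $(\R,\Z,0,1,+,\le)$ that holds if and only if there is a run from $(\ell,\nu)$ to $(\ell',\nu')$ of duration~$\delta$.
\end{theorem}
The cited statement does not mention~$\delta$, but the duration can be read off an extra clock that is never reset.

\begin{theorem}[{\cite{vdD85}, see also \cite{AY07}}] \label{thm-vdD}
The first-order theory of $\mathfrak{R} := (\R,2^{\Z},0,1,+,\cdot,\le)$, the ordered field of reals with a predicate for the integer powers of two, is decidable.
\end{theorem}

\section{Time-Bounded Reachability} \label{sec-bounded}

In this section we prove:

\begin{theorem} \label{thm-bounded}
For every graph~$G$, time-bounded reachability for $G$-automata is decidable if and only if $G$ has at most one pair.
\end{theorem}

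\subsection{Two Pairs} \label{sec-two-pairs}

\begin{theorem} \label{thm-two-pairs}
Reachability is undecidable for timed automata with three clocks $x,y,z$ that use only the atoms
\[
 x=1, \qquad y=1, \qquad z=1, \qquad x+z=1, \qquad y+z=1,
\]
even if all accepting runs are known to have duration less than~$4$.
\end{theorem}

The proof rests on a gadget that checks whether the quotient of two time intervals lies in a regular set~$S$.
The gadget $\Div(S)$ reads a word of $\bin(S)$, using the edge $\edge{x+z=1}{z}$ for the letter~$0$ and the edge $\edge{y+z=1}{z}$ for the letter~$1$.
The edges into its exit location carry the additional conjunct $x=1$.

\begin{lemma} \label{lem-div}
Suppose that $\Div(S)$ is entered at time~$t$, and that $x$, $y$, $z$ were last reset at times $\alpha$, $\alpha+\eta$, $\sigma$, respectively.
\begin{enumerate}
\item If a run reaches the exit, then it does so at time $\alpha+1$, and $\alpha+1-\sigma = N\eta$ for some $N \in S$.
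\item If $\alpha+1-\sigma=N\eta$ with $N \in S$ and $\eta>0$, and if $t \le (\sigma+\alpha+1)/2$, then some run reaches the exit.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that the gadget reads $b_0 \cdots b_{m-1}$ and takes the edge for~$b_i$ at time~$s_{i+1}$.
Put $s_0 := \sigma$ and $d_i := \alpha+1-s_i$.
The guard of the edge for~$b_i$ says that
\[
 (s_{i+1}-\alpha-b_i\eta) + (s_{i+1}-s_i) \ = \ 1,
\]
which is equivalent to
\begin{equation} \label{eq-div}
 d_{i+1} \ = \ \frac{d_i-b_i\eta}{2}\,.
\end{equation}
By induction, $d_0 = 2^m d_m + \eta\sum_{i<m} b_i2^i$.
The conjunct $x=1$ on the last edge says that $d_m=0$.
This proves item~1.

For item~2, let $b_0\cdots b_{m-1} = \bin(N)$ and $d_i := \lfloor N/2^i \rfloor\,\eta$.
These numbers satisfy~\eqref{eq-div} and decrease to $d_m=0$.
Hence the times $s_i$ increase and all guards hold.
The first edge is not due before the gadget is entered, because $s_1 \ge (\sigma+\alpha+1)/2 \ge t$.
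\end{proof}

Thus the gadget never tests a digit.
It guesses the digit and applies the affine map~\eqref{eq-div}.
A wrong guess makes $d_i/\eta$ a non-integer, and no later step repairs this.
Jaax and Kiefer~\cite{JK20} use guesses and irreparable affine updates in a similar way, to remove the bound tests from one-counter automata.

\begin{proof}[Proof of Theorem~\ref{thm-two-pairs}]
Let $S_1,S_2,S_3$ be an instance of the product problem.
The automaton is the concatenation of the eight gadgets in the left column below.
In $\Div(S_2)$ we let the edges into the exit reset $x$ as well as~$z$.
\begin{center}
\begin{tabular}{l|l|l|l}
gadget & exit time & last resets of $x,y,z$ at the exit & equation \\ \hline
$\edge{\true}{y}$ & $\eta$ & $0,\ \ \eta,\ \ 0$ & \\
$\Div(S_1)$ & $1$ & $0,\ \ \eta,\ \ 1$ & $1=N_1\eta$ \\
$\edge{y=1}{x}$ & $1+\eta$ & $1+\eta,\ \ \eta,\ \ 1$ & \\
$\edge{\true}{y}$ & $1+\eta+\eta'$ & $1+\eta,\ \ 1+\eta+\eta',\ \ 1$ & \\
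$\edge{z=1}{z}$ & $2$ & $1+\eta,\ \ 1+\eta+\eta',\ \ 2$ & \\
$\Div(S_2)$ & $2+\eta$ & $2+\eta,\ \ 1+\eta+\eta',\ \ 2+\eta$ & $\eta=N_2\eta'$ \\
$\edge{y=1}{y}$ & $2+\eta+\eta'$ & $2+\eta,\ \ 2+\eta+\eta',\ \ 2+\eta$ & \\
$\Div(S_3)$ & $3+\eta$ & & $1=N_3\eta'$
\end{tabular}
\end{center}

Consider an accepting run, and let $\eta$ and $\eta'$ be the delays before the two edges with guard $\true$.
Each row follows from the preceding one, by the guard of its edge or by Lemma~\ref{lem-div}.1.
So the three equations hold for some $N_i \in S_i$.
They give $N_1N_2\eta' = 1 = N_3\eta'$, hence $N_1N_2=N_3$.
The duration of the run is $3+1/N_1<4$.

Conversely, let $N_1N_2=N_3$ with $N_i \in S_i$.
Choose $\eta := 1/N_1 \le 1/3$ and $\eta' := 1/N_3 \le 1/9$.
Then the three equations hold and the exit times in the table increase.
For the three gadgets $\Div(S_i)$, the condition on~$t$ in Lemma~\ref{lem-div}.2 reads
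\[
 \eta \le \tfrac12, \qquad 2 \le 2+\tfrac{\eta}{2}, \qquad 2+\eta+\eta' \le 2+\eta+\tfrac12\,.
\]
All three hold, so there is an accepting run.
\end{proof}

This gives the negative half of Theorem~\ref{thm-bounded}.
If two pairs of~$G$ share a clock, Theorem~\ref{thm-two-pairs} applies directly with $T=4$.
If $G$ has disjoint pairs $\{x,z\}$ and $\{y,z'\}$, we reset $z'$ whenever $z$ is reset, and replace $y+z=1$ by $y+z'=1$.

\subsection{One Pair} \label{sec-one-pair}

The positive half of Theorem~\ref{thm-bounded} holds even when the clocks are part of the input:

\begin{theorem} \label{thm-one-pair}
Time-bounded reachability is decidable for timed automata, with any number of clocks, in which all additive atoms involve the same two clocks.
\end{theorem}

Fix such an automaton~$\A$, with clocks~$X$ and additive atoms $x+y \bowtie c$, and fix a time bound~$T$.
We first remove the atoms $u-v \bowtie c$ in the usual way~\cite{BDGP98}.
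Such an atom changes its truth value only when $u$ or~$v$ is reset, and its new value is then determined by a test on a single clock.
So the truth value can be stored in the location.
This does not affect durations or additive atoms.

A \emph{cell} is a subset of $[0,2T]$ of the form $\{i\}$ or $(i,i+1)$ with $i \in \N$.
A \emph{mode}~$m$ consists of
\begin{itemize}
\item a set $Y \subseteq X$ of \emph{young} clocks, the other clocks being \emph{old},
\item a cell $C_u$ for each old clock~$u$, and
\item a cell $C$, if both $x$ and $y$ are old.
\end{itemize}
There are finitely many modes.
For a valuation~$\nu$ and $\delta \ge 0$, let $\chi_m(\nu,\delta)$ be the conjunction of the following linear conditions:
\begin{itemize}
\item $\nu(u)+\delta<\frac12$ for each young clock~$u$;
\item $\nu(u)$ and $\nu(u)+\delta$ lie in~$C_u$ for each old clock~$u$;
\item $\nu(x)+\nu(y)$ and $\nu(x)+\nu(y)+2\delta$ lie in~$C$, if both $x$ and $y$ are old.
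\end{itemize}
A run with initial valuation~$\nu$ and duration~$\delta$ is \emph{$m$-tame} if it resets only young clocks and $\chi_m(\nu,\delta)$ holds.
Throughout such a run the young clocks stay below~$\frac12$ and the old clocks stay in their cells.
If $x$ and $y$ are old, then $x+y$ stays in~$C$.

\begin{lemma} \label{lem-cut}
One can compute a number $B$ with the following property.
After subdividing its delays, every accepting run of duration at most~$T$ is a concatenation of at most $B$ runs, each of which is a single step or is $m$-tame for some mode~$m$.
\end{lemma}
\begin{proof}
We cut the run into short parts and then at first resets, much as in~\cite{BDGORW11}.
The details are in Appendix~\ref{app-cut}.
\end{proof}

A tame run may still test $x+y$ arbitrarily often.
The next lemma is the main step.

\begin{lemma} \label{lem-tame}
Given a mode~$m$ and locations $\ell,\ell'$, one can compute a formula $\psi(\nu,\nu',\delta)$ over~$\mathfrak{R}$ that holds if and only if there is an $m$-tame run from $(\ell,\nu)$ to $(\ell',\nu')$ of duration~$\delta$.
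\end{lemma}
\begin{proof}
We first simplify the atoms on $m$-tame runs.
An atom that involves only old clocks has a truth value determined by~$m$.
An atom that involves only young clocks compares a number in $[0,1)$ with an integer.
It is therefore a Boolean combination of tests $u=0$ with $u \in Y$.

There are further atoms only if exactly one of $x,y$ is old.
Call $m$ \emph{mixed} in this case, and assume by symmetry that $x$ is old.
Let $c$ be the integer with $C_x \subseteq [c-1,c)$.
Then $c-1 \le x+y < c+1$, with equality on the left if and only if $C_x=\{c-1\}$ and $y=0$.
So each additive atom is a Boolean combination of $y=0$ and of atoms $x+y \bowtie c$ for this one constant~$c$.

Define an automaton $\A_m$ with clocks $\hat u$ for $u \in Y$ as follows.
Keep the edges of~$\A$ that reset only young clocks, and let them reset the corresponding clocks~$\hat u$.
Simplify their guards as above.
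Then replace $u=0$ by $\hat u=0$, and $x+y \bowtie c$ by $\hat y \bowtie 1$.
After Boolean combinations are expanded into parallel edges, Theorem~\ref{thm-CJ} applies to~$\A_m$.

Now fix $\nu$ and $\delta$ with $\chi_m(\nu,\delta)$.
Put $D := c-\nu(x)$ if $m$ is mixed, and $D := \delta+1$ otherwise.
In both cases $D>\delta$.
For $t<D$ define
\[
 \tau(t) \ := \ \log_2 \frac{D}{D-t}\,.
\]
The function $\tau$ is strictly increasing and maps $[0,\delta]$ onto $[0,\tau(\delta)]$.
We use it as a new time scale.
If a young clock has value~$u$ at time~$t$, counted from the start of the run, we put
\[
 \hat u \ := \ \tau(t)-\tau(t-u) \ = \ \log_2\Bigl(1+\frac{u}{D-t}\Bigr).
\]
Between resets $t-u$ is constant, so $\hat u$ advances at rate~$1$ with respect to~$\tau$.
Moreover, $\hat u=0$ if and only if $u=0$.
If $m$ is mixed, then $c-x=D-t$ at time~$t$, and hence
\[
 x+y \bowtie c \quad\Longleftrightarrow\quad y \bowtie D-t \quad\Longleftrightarrow\quad \hat y \bowtie 1.
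\]
Therefore, moving each edge from time~$t$ to time~$\tau(t)$ turns an $m$-tame run from $(\ell,\nu)$ of duration~$\delta$ into a run of~$\A_m$ from $(\ell,\hat\nu)$ of duration~$\tau(\delta)$, where $\hat\nu(\hat u) = \log_2(1+\nu(u)/D)$.
Conversely, $\tau^{-1}$ turns every such run of~$\A_m$ into an $m$-tame run of~$\A$, because the simplification of the atoms used only $\chi_m(\nu,\delta)$ and the fact that old clocks are not reset.

Let $\varphi$ be the formula of Theorem~\ref{thm-CJ} for $\A_m,\ell,\ell'$.
The map $p \mapsto 2^p$ is an isomorphism from $(\R,\Z,0,1,+,\le)$ to $(\R_{>0},2^{\Z},1,2,\cdot,\le)$.
So a syntactic translation gives a formula $\varphi'$ over~$\mathfrak{R}$ that defines the image, under this map, of the relation defined by~$\varphi$.
We let $\psi(\nu,\nu',\delta)$ be
\[
 \chi_m(\nu,\delta) \,\wedge \bigwedge_{u \notin Y} \nu'(u)=\nu(u)+\delta \ \wedge\
 \varphi'\left( \Bigl(1+\tfrac{\nu(u)}{D}\Bigr)_{u \in Y},\ \Bigl(1+\tfrac{\nu'(u)}{D-\delta}\Bigr)_{u \in Y},\ \tfrac{D}{D-\delta} \right).
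\]
This is expressible over~$\mathfrak{R}$, since $D$ is a linear term in $\nu$ and~$\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-one-pair}]
Single steps and their durations are defined by linear constraints, and tame runs by the formulas of Lemma~\ref{lem-tame}.
Hence we can compute a sentence over~$\mathfrak{R}$ stating that a concatenation of at most $B$ such runs, of total duration at most~$T$, leads from the initial configuration to the final location.
If the sentence is true, a prefix of that concatenation is an accepting run of duration at most~$T$.
The converse is Lemma~\ref{lem-cut}.
By Theorem~\ref{thm-vdD}, we can decide whether the sentence is true.
\end{proof}

\section{Reachability over Unbounded Time} \label{sec-unbounded}

In this section we prove:

\begin{theorem} \label{thm-unbounded}
For every graph~$G$, reachability for $G$-automata is decidable if and only if $G$ has no pair or has at most two clocks.
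\end{theorem}

The decidable cases are from \cite{AD94} and~\cite{BD00}.
For the others we construct automata with two clocks, and use the elapsed time as an accumulator.
The third clock enters only through the standard device of wrapping a clock~\cite{HKPV98}:

\begin{lemma} \label{lem-tick}
Integer-duration reachability reduces to reachability at the cost of one new clock~$z$, which occurs only in the atom $z=1$.
\end{lemma}
\begin{proof}
We may assume that the final location has no outgoing edges.
Add a loop $\edge{z=1}{z}$ to every other location, and add the conjunct $z=1$ to the edges into the final location.
Then $z$ is reset only at integer times, so every accepting run has positive integer duration.
Conversely, an accepting run of the original automaton of duration $n \ge 1$ becomes one of the new automaton if we take a loop at each of the times $1,\ldots,n-1$.
\end{proof}

\subsection{The Guard \texorpdfstring{$x+y=1$}{x+y=1}} \label{sec-single}

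The following theorem completes the proof of Theorem~\ref{thm-unbounded}.

\begin{theorem} \label{thm-single}
Integer-duration reachability is undecidable for timed automata with two clocks that use only the atoms $x=1$, $y=1$ and $x+y=1$.
Hence reachability is undecidable for timed automata with three clocks that use only these atoms and $z=1$.
\end{theorem}
\begin{proof}
We represent a register value $r \in [0,1)$ by the valuation $(x,y)=(0,r)$, and use five gadgets.
The guard $x+y=1$ serves to halve a clock value, as in~\cite{BD00}.
In each gadget the guards determine the times of the edges, which we count from the entry.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
 & edges & times of the edges & new $r$ \\ \hline
$P_0$ & $\edge{y=1}{y}\ \edge{x+y=1}{y}\ \edge{x=1}{x}$ & $1-r,\ \ 1-\frac r2,\ \ 1$ & $\frac r2$ \\
$P_1$ & $\edge{x+y=1}{y}\ \edge{x=1}{x}$ & $\frac{1-r}2,\ \ 1$ & $\frac{1+r}2$ \\
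$E$ & $\edge{y=1}{y}\ \edge{x+y=1}{x}$ & $1-r,\ \ 1-\frac r2$ & $\frac r2$ \\
$Z$ & $\edge{x=1}{x,y}$ & $1$ & $0$ \\
$F$ & $\edge{y=1}{x,y}$ & $1-r$ & $0$
\end{tabular}
\end{center}
Note that $P_0$ and $E$ have the same effect on the register, but $E$ finishes $r/2$ time units earlier.
Note also that, starting from $r=0$, the sequence $P_{b_0},\ldots,P_{b_{m-1}}$ takes $m$ time units and produces $r = 2^{-m}\sum_{i<m} b_i2^i$.

Let $S_1,S_2,S_3$ be an instance of the product problem.
The automaton has three phases.
\begin{enumerate}
\item It reads $\bin(N_1)$ for some $N_1 \in S_1$, using $P_b$ for the digit~$b$.
If there are $m_1$ digits, this takes $m_1$ time units and produces $r_1 := N_1/2^{m_1}$.
\item It reads the binary digits $c_1 \cdots c_{m_2}$ of some $N_2 \in S_2$, now most significant digit first, using $P_0$ for~$0$ and $E$ for~$1$.
Before digit~$c_j$ the register holds $r_1/2^{j-1}$.
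So the duration of this phase is
\[
 m_2 - r_1\sum_{j=1}^{m_2} c_j2^{-j} \ = \ m_2-\frac{N_1N_2}{2^{m_1+m_2}}\,.
\]
\item It applies~$Z$.
Then, for some $N_3 \in S_3$ and some $m_3$ with $2^{m_3}>N_3$, it reads the $m_3$-digit expansion of $2^{m_3}-N_3$, least significant digit first, using $P_b$ for~$b$.
These expansions form a regular language: as $N_3$ is odd, they arise from the words in $\bin(S_3)\,0^*$ by flipping every digit but the first.
The register now holds $1-N_3/2^{m_3}$.
Finally the automaton applies~$F$, which takes $N_3/2^{m_3}$ time units.
\end{enumerate}
Every choice of $N_1,N_2,N_3,m_3$ gives an accepting run, and every accepting run arises in this way.
Its duration is positive and is congruent modulo~$1$ to
\[
 \frac{N_3}{2^{m_3}}-\frac{N_1N_2}{2^{m_1+m_2}}\,.
\]
Both fractions lie in $(0,1)$ and have odd numerators.
So the duration is an integer if and only if $N_3=N_1N_2$ and $m_3=m_1+m_2$.
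If $N_3=N_1N_2$, then this value of~$m_3$ is allowed.
Hence an accepting run of integer duration exists if and only if the instance is positive.
The second statement follows from Lemma~\ref{lem-tick}.
\end{proof}

\subsection{Other Linear Guards} \label{sec-linear}

We now allow atoms $ax+by=c$ for fixed integers $a,b$ and fixed clocks $x,y$.
If $ab(a+b)=0$, these atoms become classical after rescaling time, so reachability is decidable.
There are no other decidable cases:

\begin{theorem} \label{thm-linear}
Let $a,b \in \Z$ with $ab(a+b)\ne0$.
Reachability is undecidable for timed automata with three clocks $x,y,z$ that use only atoms $x=c$, $y=c$, $z=c$ and $ax+by=c$ with $c \in \Z$.
\end{theorem}
\begin{proof}
We reduce the shift problem to integer-duration reachability with the clocks $x,y$ and rational constants.
This suffices: we can then apply Lemma~\ref{lem-tick} and multiply all constants by a common denominator, which only rescales time.

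Let $\mu := b/(a+b)$.
Exchanging the names of $x$ and~$y$ replaces $\mu$ by $1-\mu$, so we may assume $\mu \ge \frac12$.
We have $\mu \ne 1$, as $a \ne 0$.

We represent a register value~$r$ by the valuation $(x,y)=(0,\frac12+r)$.
For $e \in \Q$, let $\gamma_e$ be the atom $ax+by=(a+b)e+\frac b2$.
Starting from that valuation, $\gamma_e$ holds exactly after the delay $e-\mu r$.
This gives the following gadgets.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|l|l|l}
 & edges & effect & duration \\ \hline
$A(e)$ & $\edge{\gamma_{1/2-e}}{y}\ \edge{x=1}{x}$ & $r \leftarrow \mu r+e$ & $1$ \\
$E$ & $\edge{\gamma_{1/4}}{x}\ \edge{y=1}{y}\ \edge{x=\frac34}{x}$ & $r \leftarrow (1-\mu)r$ & $1-\mu r$ \\
$U$ & $\edge{\true}{y}\ \edge{x=1}{x}$ & guess $r \in [-\frac12,\frac12]$ & $1$ \\
$Z$ & $\edge{x=\frac12 \wedge y=1}{y}\ \edge{x=1}{x}$ & require $r=0$ & $1$
\end{tabular}
\end{center}
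In $E$, the three delays are $\frac14-\mu r$, then $\frac14-(1-\mu)r$, then $\frac12+(1-\mu)r$.
Whenever a gadget is traversed, it has the stated effect and duration.
Since $|1-\mu| \le \mu$, the gadgets $A(e)$ and $E$ can be traversed whenever
\begin{equation} \label{eq-small}
 \mu|r| \le \tfrac14 \quad\text{and}\quad |e| \le \tfrac14\,.
\end{equation}
The gadget $U$ can also be entered from the initial valuation.

Let $\Gamma=\{1,\ldots,k-1\}$ and $K$ be an instance of the shift problem.
Let $\kappa := 1$ if $\mu<1$, and $\kappa := -1$ if $\mu>1$.
Choose $j \in \N$ such that $\beta := ((1-\mu)\mu^j)^{\kappa}$ satisfies $|\beta|<1/k$.
As $\beta \ne 0$, the map $(d,d') \mapsto d+\beta d'$ is injective on $\{0,\ldots,k-1\}^2$.
We identify each letter $(d,d')$ with this rational number.
Let $g$ and $\Delta$ be the least and the greatest distance between two distinct letters.
Choose $s \ge 1$ such that $\lambda := \mu^{\kappa s}$ satisfies $\Delta\lambda/(1-\lambda)<g$.
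For a word $w=w_0\cdots w_{m-1}$ of rationals, define
\[
 \val(w) \ := \ \varepsilon\sum_{i<m} w_i\lambda^i,
\]
where the rational $\varepsilon>0$ is fixed below.
By the choice of~$\lambda$, the first position at which two words differ outweighs all later positions.
So $\val$ is injective on words over $\{0,\ldots,k-1\}^2$ that end in a nonzero letter.
Moreover,
\begin{equation} \label{eq-val}
 \val(\sh(h,n)) \ = \ (1+\beta\lambda^n)\,\val(h).
\end{equation}

Let $L$ be a regular language of nonempty words of rationals.
We write $qL$ for the language obtained by multiplying all letters by~$q$.
\begin{itemize}
\item If $\mu<1$, the gadget $\Load(L)$ applies $U$ and~$Z$, and then reads the reverse of a word $w \in L$.
For the letter~$d$ it applies $A(0)$ exactly $s-1$ times and then $A(\varepsilon d)$, with total effect $r \leftarrow \lambda r+\varepsilon d$.
It ends with $r=\val(w)$.
\item If $\mu>1$, the gadget $\Chk(L)$ reads a word $w \in L$ and then applies~$Z$.
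For the letter~$d$ it applies $A(0)$ exactly $s-1$ times and then $A(-\varepsilon d/\lambda)$, with total effect $r \leftarrow (r-\varepsilon d)/\lambda$.
The test~$Z$ succeeds if and only if the gadget was entered with $r=\val(w)$.
\end{itemize}
Let $W$ be the gadget that applies $A(0)$ exactly $j+sn$ times, for some $n \ge 1$.
The automaton is the concatenation
\begin{align*}
 &\Load(\Gamma^+),\ E,\ W,\ E,\ \Load(-K),\ E && \text{if } \mu<1, \\
 &U,\ E,\ W,\ E,\ \Chk((1-\mu)\Gamma^+),\ U,\ E,\ \Chk((\mu-1)K) && \text{if } \mu>1.
\end{align*}

An accepting run chooses $h \in \Gamma^+$, $n \ge 1$ and $w \in K$, and these choices determine all register values.
The sequence $E,W$ multiplies the register by $(1-\mu)\mu^{j+sn} = (\beta\lambda^n)^{\kappa}$.
So the first two copies of~$E$ are entered with the values $\val(h)$ and $\beta\lambda^n\val(h)$, in this order if $\mu<1$ and in the opposite order if $\mu>1$.
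The third copy is entered with $-\val(w)$.

Inside $W$, the register is bounded in absolute value by its value at one of the two ends.
Inside $\Load$ and $\Chk$, it is the value of a suffix of the chosen word times one of $1,\mu,\ldots,\mu^{s-1}$.
Hence all register values, and all constants~$e$, are at most $M\varepsilon$ in absolute value, for a computable $M$ that does not depend on $h$, $n$, $w$ or~$\varepsilon$.
We fix $\varepsilon$ so small that \eqref{eq-small} always holds.
Then every choice of $h,n,w$ gives an accepting run.

By~\eqref{eq-val}, the duration of this run is congruent modulo~$1$ to
\[
 \mu\,\bigl(\val(w)-\val(\sh(h,n))\bigr).
\]
By~\eqref{eq-small}, applied to the three copies of~$E$, this number has absolute value at most~$\frac34$.
So the duration is an integer if and only if the number is zero.
Both $w$ and $\sh(h,n)$ end in a nonzero letter, so this means $w=\sh(h,n)$.
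\end{proof}

\section{Conclusion} \label{sec-conclusion}

We have classified reachability and time-bounded reachability for every choice of the pairs of clocks that may be added.
A time bound restores decidability for one pair but not for two.
Without a time bound, one pair and one further clock are enough for undecidability, and the same holds for every non-classical linear form in two clocks.

Two questions remain open.
The first is the complexity of time-bounded reachability with one pair.
The second is whether three clocks still suffice for undecidability when all guards are strict inequalities, since our reductions rely on equalities.

\appendix

\section{Proof of Proposition~\ref{prop-product}} \label{app-product}

Let $\Gamma$ and $K$ be an instance of the shift problem.
Rename the letters of~$\Gamma$ to odd numbers in $[3,k)$, where $k$ is a sufficiently large power of two.
Identify the letter $(d,d')$ with the base-$k^2$ digit $d+kd'$.
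For a word $w=w_0\cdots w_{m-1}$ of base-$k^2$ digits, write $[w] := \sum_{i<m} w_ik^{2i}$.
Define
\[
 S_1 := \{[h] \mid h \in \Gamma^+\}, \qquad
 S_2 := \{1+k^{2n+1} \mid n \ge 1\}, \qquad
 S_3 := \{[w] \mid w \in K\}.
\]
As $k$ is a power of two, these sets are effectively regular.
Their elements are odd and at least~$3$; for $S_3$ this holds because the words of~$K$ begin with a letter in $\Gamma\times\{0\}$.

For $h \in \Gamma^+$ and $n \ge 1$, and with $h_i := 0$ for positions~$i$ outside~$h$, we have
\[
 [h]\cdot(1+k^{2n+1}) \ = \ \sum_i (h_i+kh_{i-n})\,k^{2i} \ = \ [\sh(h,n)].
\]
The word $\sh(h,n)$ and all words of~$K$ end in a nonzero digit.
By uniqueness of base-$k^2$ expansions, the product lies in~$S_3$ if and only if $\sh(h,n) \in K$.
\qed

\section{Proof of Lemma~\ref{lem-cut}} \label{app-cut}

Consider an accepting run of duration at most~$T$.
All clock values and the values of $x+y$ lie in $[0,2T]$, which is a union of $4T+1$ cells.
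Subdivide the delays at the multiples of~$\frac14$, and cut the run into at most $4T+1$ parts of duration at most~$\frac14$.

Fix one part, and assign a mode to each of its configurations.
The young clocks are those that have been reset earlier in this part.
The cells are those that contain the current values of the old clocks and, if $x$ and $y$ are both old, of $x+y$.
Along the part the set of young clocks only grows.
A clock does not decrease while it is old, and $x+y$ does not decrease while $x$ and $y$ are old.
So the mode changes in at most $H := |X|+4T(|X|+1)$ steps.

Removing these steps leaves at most $H+1$ runs, possibly empty, each with a constant mode~$m$.
Consider one of them, with initial valuation~$\nu$ and duration~$\delta$.
It resets no old clock, as that would change the mode.
The conditions of $\chi_m(\nu,\delta)$ on old clocks hold because its first and last configurations have mode~$m$.
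A young clock~$u$ was last reset within the part, so $\nu(u)+\delta \le \frac14$.
Hence the run is $m$-tame, and we can take $B := (4T+1)(2H+1)$.
\qed

\end{document}
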